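\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[A Conservation Law with Memory and Two Fluxes]{Solutions in $BV$ for a
Conservation Law with Fading Memory and Two Different Fluxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Global entropy solutions of $u_t+f(u)_x+k*g(u)_x=0$ with large $BV$ data are
obtained by vanishing viscosity when $g=G(f)$, where $G$ is any smooth function
obeying an optimal growth condition. The kernel needs only locally bounded
variation, and $f$ need not be convex or monotone. The solutions are unique in
$BV$ and Lipschitz stable in $L^1$. This extends a theorem of Chen and
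Christoforou, which requires $g=f$. The relation between the fluxes is sharp: if
$f$ has nondegenerate critical points and $g$ is not a function of $f$, then for
some smooth kernel and some $BV$ data there is no global entropy solution in
$BV$. For dissipative kernels, bounds uniform in time are also derived.
\end{abstract}
\maketitle

\section{Introduction and Main Theorems}

This paper concerns the scalar conservation law with memory
\begin{equation}\label{eq}
u_t+f(u)_x+\int_0^tk(t-\tau)\,g(u(\tau))_x\,d\tau=0,\qquad x\in\R,
\end{equation}
with initial data
\begin{equation}\label{data}
u(0,x)=u_0(x).
\end{equation}
Here $f,g\in C^\infty(\R)$, $k\in BV_{loc}([0,\infty))$, and $u_0$ lies in the
space $BV(\R)$ of bounded functions of finite total variation. We write $*$ for
convolution in time over $[0,t]$, and we denote the memory part of the flux by
\[
v:=k*g(u).
\]

Equation \eqref{eq} is the scalar model of a viscoelastic medium with
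instantaneous response $f$ and delayed response $g$. Malek-Madani and Nohel
\cite{MN} showed that its smooth solutions can break down in finite time, so a
global theory must admit shocks. Such a theory is available when $g=f$. In that
case one can invert the linear Volterra operator, as MacCamy \cite{MC} did, using
the resolvent kernel $r$ defined by
\begin{equation}\label{res}
r+k*r=-k.
\end{equation}
The memory then becomes a source term without derivatives. Dafermos \cite{D}
obtained $L^\infty$ solutions in this way; see also \cite{MR}. Chen and
Christoforou \cite[Theorem 1.1]{CC} proved uniform $BV$ bounds and convergence of
the vanishing viscosity approximation when $r$ is nonnegative, nonincreasing, and
integrable. Still for $g=f$, the abstract theory of Crandall--Nohel \cite{CN}
gives generalized solutions without sign conditions on the kernel,
Cockburn--Gripenberg--Londen \cite{CGL} allow singular $r$, and Christoforou
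\cite{Ch} treats systems.

As is pointed out in \cite{CC}, the inversion requires the two nonlinearities to
coincide. For an exponential kernel one may instead rewrite \eqref{eq} as a
$2\times2$ relaxation system (cf.\ \cite{LN,STW,Yo}), but this system is strictly
hyperbolic only where $f'\ne0$. We know of no large-data $BV$ theory for
$g\neq f$ that covers general kernels or allows $f'$ to vanish; see the
introduction of \cite{AV} for a recent account of the subject. Our aim is to find
the pairs $(f,g)$ for which such a theory exists.

The positive results assume that
\begin{equation}\label{G}
g=G\circ f,\qquad G\in C^\infty(\R),\qquad |G(y)|\le\omega(|y|),\qquad
\int_0^\infty\frac{dy}{\omega(y)}=\infty,
\end{equation}
for some positive, continuous, nondecreasing function $\omega$. We put the
artificial viscosity inside the argument of $G$:
\begin{equation}\label{vis}
u^\nu_t+\big(F^\nu+k*G(F^\nu)\big)_x=0,\qquad F^\nu:=f(u^\nu)-\nu u^\nu_x,
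\qquad u^\nu(0)=u_0^\nu .
\end{equation}
Here $0<\nu\le1$, and $u_0^\nu$ is the standard mollification of $u_0$ at scale
$\sqrt\nu$. For $G(y)=y$ this is the viscous equation of \cite{CC}.

The reason for this choice is as follows. When $G$ is nonlinear, the derivatives
in the memory term cannot all be removed by integrating by parts in time. With
the viscosity \eqref{vis}, however, the remainder is a Wronskian of two solutions
of the same linear parabolic equation, with different sources. Such a Wronskian
is controlled by the area functional of Bianchini and Bressan \cite{BB}. One of
the two solutions can be estimated in advance, so the final inequality is linear
and no smallness is needed.

We call $u\in L^\infty(0,T;BV(\R))\cap C([0,T];L^1_{loc})$ an \emph{entropy
solution in $BV$} on $[0,T]$ if it satisfies \eqref{data}, solves \eqref{eq} in
distributions, and, for every $c\in\R$,
\begin{equation}\label{ent}
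|u-c|_t+\big(\sgn(u-c)(f(u)-f(c))\big)_x\le|v_x|
\quad\text{as measures on }(0,T)\times\R .
\end{equation}
It is \emph{global} if this holds for every $T$. Condition \eqref{ent} is a weak
form of the entropy condition of \cite{KRT}, and it makes sense even if $v$ has
jumps. If $v_x$ is a locally integrable function, \eqref{ent} is equivalent to
the usual condition, which is the one used in \cite{CC}:
\begin{equation}\label{ent2}
\eta(u)_t+q(u)_x+\eta'(u)v_x\le0\qquad
\text{for all convex }\eta\in C^2,\ q'=\eta'f'.
\end{equation}
Indeed, \eqref{ent2} gives \eqref{ent} by approximation. Conversely, by the chain
rule in $BV$ \cite{AFP}, the left side of \eqref{ent2} is concentrated on the
jump set of $u$, which is Lebesgue null, while \eqref{ent} bounds it above by a
multiple of $|v_x|$.

Our main result is the following.

\begin{thm}\label{T1}
Assume \eqref{G}, and let $k\in BV_{loc}([0,\infty))$ and $u_0\in BV(\R)$. Then
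\eqref{vis} has a unique global regular solution $u^\nu$, in the sense of Section
2.1. As $\nu\to0$, $u^\nu$ converges in $C([0,T];L^1_{loc})$, for every $T$, to a
global entropy solution $u$ in $BV$ of \eqref{eq}--\eqref{data}. For
$t,t'\in[0,T]$,
\begin{align}
&\|u(t)\|_{L^\infty}\le\|u_0\|_{L^\infty}+C\,TV\{u_0\},\label{e1}\\
&TV\{u(t)\}+TV\{v_x(t)\}\le C\,TV\{u_0\},\label{e2}\\
&\|u(t)-u(t')\|_{L^1}\le C\,TV\{u_0\}\,|t-t'|,\label{e3}
\end{align}
where $C$ depends only on $f,G,k,T$ and a bound for
$\|u_0\|_{L^\infty}+TV\{u_0\}$. The same bounds hold for $u^\nu$ and
$v^\nu:=k*G(F^\nu)$, uniformly in $\nu$.
\end{thm}

Uniqueness holds without any additional regularity of the memory term.

\begin{thm}\label{T2}
Under the hypotheses of Theorem \ref{T1}, let $u,\tilde u$ be entropy solutions
in $BV$ on $[0,T]$ with data $u_0,\tilde u_0$. Then
\[
\|u(t)-\tilde u(t)\|_{L^1}\le C\,\|u_0-\tilde u_0\|_{L^1},\qquad 0\le t\le T,
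\]
where $C$ depends only on $f,G,k,T$ and a bound for the sup norms and the total
variations of the data.
\end{thm}

The relation between the two fluxes cannot be weakened.

\begin{thm}\label{T3}
Suppose that $f''\neq0$ at every zero of $f'$.

{\rm(i)} If the implication
\begin{equation}\label{level}
f(a)=f(b)\ \Longrightarrow\ g(a)=g(b)
\end{equation}
fails for some $a,b$, then there are $k\in C_c^\infty(0,\infty)$, $u_0\in BV(\R)$,
and $T<\infty$ such that \eqref{eq}--\eqref{data} has no entropy solution in $BV$
on $[0,T]$.

{\rm(ii)} Suppose also that $|f(u)|\to\infty$ as $|u|\to\infty$, and that
$|g|\le\omega(|f|)$ with $\omega$ as in \eqref{G}. Then \eqref{eq}--\eqref{data}
has a global entropy solution in $BV$ for every $k\in BV_{loc}([0,\infty))$ and
every $u_0\in BV(\R)$ if and only if \eqref{level} holds for all $a,b$.
\end{thm}

For example, if $f(u)=u^2/2$ and $g$ grows at most quadratically, the problem is
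well posed in $BV$ for all kernels exactly when $g$ is even. If $f'>0$, condition
\eqref{level} is void. The growth condition in \eqref{G} is optimal as well
(Remark \ref{R1}).

Without a sign condition the memory can amplify waves, so the constant in
Theorem \ref{T1} must depend on $T$. For dissipative kernels we have more.

\begin{thm}\label{T4}
In the setting of Theorem \ref{T1}, put $I=[\inf u_0,\sup u_0]$ and
$\Lambda_0=\max_I|f'|$. Suppose that, for some $\beta\ge0$,
\begin{equation}\label{diss}
1\le G'\le1+\beta\ \text{ near }f(I),\qquad r\ge0,\qquad
e^{\beta r(0)t}r(t)\ \text{ is nonincreasing}.
\end{equation}
Then $f(u)$ takes its values in $f(I)$ and, for all $t,t'\ge0$,
\[
TV\{f(u(t))\}\le\Lambda_0TV\{u_0\},\qquad
\|u(t)-u(t')\|_{L^1}\le\Lambda_0TV\{u_0\}\,|t-t'| .
\]
If $f'$ has no zero, then $u$ takes its values in $I$ and
$TV\{u(t)\}\le\Lambda_0TV\{u_0\}/\min_I|f'|$.
\end{thm}

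Any positive lower bound for $G'$ can be normalized to $1$ by rescaling $G$ and
$k$. For $\beta=0$, the condition on $r$ is that of \cite{CC} without
integrability. For the standard kernels
\[
k(t)=-\frac{1-\alpha}{\de}e^{-t/\de},\qquad
r(t)=\frac{1-\alpha}{\de}e^{-\alpha t/\de},\qquad 0<\alpha<1,
\]
it is the subcharacteristic condition $(1-\alpha)(1+\beta)\le1$, and the bounds
do not depend on $\de$.

Three questions are left open. We do not characterize the admissible $g$ when $f$
has degenerate critical points. We do not claim that \eqref{level} is necessary
for each fixed kernel, since the kernel in Theorem \ref{T3}(i) is delayed and
changes sign; Remark \ref{R2} gives an obstruction valid for every smooth kernel
with $k(0)\ne0$. Finally, when $G$ is nonlinear and $f'$ vanishes, our
time-uniform variation bound concerns $f(u)$ rather than $u$.

In Section 2 we estimate first the flux $F^\nu$ and then $u^\nu$, and we pass to
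the limit. In Section 3 we apply the same key lemma to a path joining two
solutions. Section 4 contains the counterexample. In Section 5 we treat
dissipative kernels and comment on the hypotheses.

\section{Proof of Theorem \ref{T1}}

Fix $T>0$, drop the index $\nu$, and write $\|\cdot\|$ for the norm of $L^1(\R)$.
Take $k$ right continuous and extend it by zero to $t<0$. Its derivative $k'$ is
then a measure, which includes the atom $k(0)\delta_0$. With
$\kappa:=|k'|([0,T])$, we have on $[0,T]$
\begin{equation}\label{conv}
|k|\le\kappa,\qquad (k*h)_t=k'*h,\qquad k*h_t=k'*h-k(t)h(0).
\end{equation}
Constants $C$ are as in Theorem \ref{T1}. By the choice of $u_0^\nu$,
\begin{equation}\label{init}
\|F(0)-f(u_0^\nu)\|_{L^\infty}+\|F_x(0)-f(u_0^\nu)_x\|\le C\sqrt\nu\,TV\{u_0\}.
\end{equation}

\subsection{Local Solutions and Estimates for the Flux}
Let $X^m=\{h\in L^\infty:h_x\in W^{m,1}(\R)\}$. A function is called
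\emph{regular} if it is locally of class $W^{1,\infty}$ in time with values in
$X^m$, for every $m\ge0$.

Let $u$ be a regular solution of \eqref{vis}, and set $v=k*G(F)$ and $w=F+v$.
Then $u_t=-w_x$ and $F_t=f'(u)u_t-\nu u_{tx}$. Hence
\begin{equation}\label{sys}
\begin{aligned}
&u_t+f(u)_x-\nu u_{xx}=-v_x,\\
&w_t+f'(u)w_x-\nu w_{xx}=v_t,\\
&v_t=k'*G(w-v),
\end{aligned}
\end{equation}
with data $(u_0^\nu,F(0),0)$. Conversely, for a regular solution of \eqref{sys},
the function $f(u)-\nu u_x+v$ solves the same linear Cauchy problem as $w$. It
therefore equals $w$, and \eqref{vis} holds.

System \eqref{sys} is semilinear. The heat semigroup is bounded on $X^m$, and it
maps $W^{m,1}$ to $X^m$ with norm $O((\nu t)^{-1/2})$. Duhamel's formula and the
contraction principle thus give a unique local solution in each $X^m$. For
$m\ge1$, once the $X^{m-1}$ norm is bounded, the nonlinear terms obey estimates
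that are linear in the $X^m$ norm; here one uses $\|h\|_{L^\infty}\le\|h_x\|$ for
$h\in W^{1,1}$. So the solution is regular, and it continues as long as its $X^0$
norm stays bounded. We now bound this norm on $[0,T]$, uniformly in $\nu$.

The maximum principle for $w$, together with $F=w-v$, gives
\[
\|F(t)\|_{L^\infty}\le\|F(0)\|_{L^\infty}+2\int_0^t\|v_t\|_{L^\infty}d\tau
\le C+2\kappa\int_0^t\omega(\|F\|_{L^\infty})\,d\tau .
\]
Since $\int^\infty dy/\omega=\infty$, it follows that $|F|+|v|+|w|\le C$. Let $L$
bound $|G'|$ and $|G''|$ on the range of $F$.

Next, put
\[
S:=v_x,\qquad \mathcal Lz:=z_t+(f'(u)z)_x-\nu z_{xx},\qquad
N_z(t):=\|z(0)\|+\int_0^t\|\mathcal Lz\|\,d\tau .
\]
Multiplication by $\sgn z$ gives the usual bound $\|z(t)\|\le N_z(t)$. The
function $p:=u_t=-F_x-S$ satisfies $\mathcal Lp=-S_t=-k'*(G'(F)F_x)$. Hence
\[
\|F_x(t)\|\le N_p(t)+\|S(t)\|\le\|F_x(0)\|+2\kappa L\int_0^t\|F_x\|\,d\tau .
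\]
By Gronwall's inequality and \eqref{init},
\begin{equation}\label{flux}
\|F_x(t)\|+\|S(t)\|+\|u_t(t)\|+N_p(t)\le C\,TV\{u_0\}.
\end{equation}

\subsection{$BV$ Estimate}
Estimate \eqref{flux} does not control $u_x$ where $f'$ vanishes. For that we use
the area estimate of Bianchini and Bressan \cite[Section 8]{BB}, whose short
proof we recall.

\begin{lem}\label{area}
Let $u$ be regular, and let $p,z\in W^{1,\infty}(0,T;W^{m,1}(\R))$ for all $m$.
Then
\[
2\nu\int_0^t\|pz_x-p_xz\|\,d\tau\le N_p(t)N_z(t).
\]
\end{lem}

\begin{proof}
Write $(p\wedge z)(x,y)=p(x)z(y)-p(y)z(x)$, $Q=p\wedge z$, and $a=f'(u)$. Kato's
inequality gives
\[
|Q|_t+(a(x)|Q|)_x+(a(y)|Q|)_y-\nu\Delta|Q|
\le|\mathcal Lp\wedge z|+|p\wedge\mathcal Lz| .
\]
Multiply by $\min\{(y-x)/\delta,1\}$ and integrate over $\{x<y\}$, recalling that
$Q=0$ on the diagonal. The Laplacian contributes
$2\nu\delta^{-1}\int|Q(x,x+\delta)|\,dx$, which tends to $2\nu\|pz_x-p_xz\|$ as
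$\delta\to0$. The drift terms tend to zero. Since
$\iint_{x<y}|p\wedge z|\le\|p\|\|z\|$, integration in time yields
\[
2\nu\int_0^t\|pz_x-p_xz\|\,d\tau
\le N_p(0)N_z(0)+\int_0^t(N_p'N_z+N_pN_z')\,d\tau=N_p(t)N_z(t).\qedhere
\]
\end{proof}

The next lemma is the key step. The source $S$ in it is arbitrary, which will
matter in Section 3.

\begin{lem}\label{key}
Consider a family of regular solutions of
\[
u_t+F_x=-S,\qquad F=f(u)-\nu u_x,
\]
where $u$ and $S$ depend differentiably on a parameter $s$. Suppose that $p=u_t$
and $z=u_s$ are as in Lemma \ref{area}, and that $|G'|,|G''|\le L$ on the range
of $F$. Then $E:=k*(G'(F)u_t)$ satisfies
\[
\|E_s(t)\|\le\kappa L\big(2+N_p(t)\big)
\Big(\|u_s(0)\|+\int_0^t\|S_s\|\,d\tau\Big).
\]
\end{lem}

\begin{proof}
Since $\mathcal Lz=-S_s$, the last factor is $N_z(t)$. From
$F_s=f'(u)z-\nu z_x$ and $F_t=f'(u)p-\nu p_x$ we obtain
\begin{equation}\label{id}
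(G'(F)p)_s-(G'(F)z)_t=G''(F)(F_sp-F_tz)=-\nu G''(F)(pz_x-p_xz).
\end{equation}
Convolve this identity with $k$. By \eqref{conv},
$\|k*(G'(F)z)_t\|\le2\kappa LN_z(t)$ at time $t$. By Lemma \ref{area}, the right
side of \eqref{id} contributes at most $\kappa LN_p(t)N_z(t)$.
\end{proof}

We return to \eqref{vis}. Since $S=k*(G'(F)F_x)$ and $F_x=-u_t-S$, we have
\begin{equation}\label{SE}
S+k*(G'(F)S)=-E .
\end{equation}
Apply Lemma \ref{key} to the translates $u(t,x+s)$, and differentiate \eqref{SE}
in $x$. In view of \eqref{flux},
\[
\|S_x(t)\|\le C\Big(TV\{u_0\}+\int_0^t\|S_x\|\,d\tau\Big)
+\kappa L\int_0^t\big(\|S_x\|+\|F_x\|\,\|S\|_{L^\infty}\big)d\tau .
\]
Here $\|F_x\|\le C$ and $\|S\|_{L^\infty}\le\|S_x\|$, so Gronwall's inequality
gives
\begin{equation}\label{Sx}
\|S(t)\|_{L^\infty}\le\|S_x(t)\|\le C\,TV\{u_0\}.
\end{equation}
Since $\mathcal Lu_x=-S_x$, we conclude that $\|u_x(t)\|\le C\,TV\{u_0\}$. The
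maximum principle for the first equation of \eqref{sys} gives \eqref{e1}. Thus
$u^\nu$ is global and satisfies \eqref{e1}--\eqref{e3}.

\subsection{Existence of Entropy Solutions}
By Helly's theorem and \eqref{e3}, every sequence $\nu\to0$ has a subsequence
along which $u^\nu\to u$ in $C([0,T];L^1_{loc})$ for all $T$. Since
$\|\nu u^\nu_x\|\le C\nu$, we have $F^\nu\to f(u)$ and $v^\nu\to k*g(u)=v$,
boundedly and in $L^1_{loc}$. Hence $u$ solves \eqref{eq}--\eqref{data}, and it
inherits \eqref{e1}--\eqref{e3}. By \eqref{Sx}, $v^\nu_x\to v_x$ weakly-$*$ in
$L^\infty$. We may therefore pass to the limit in
\[
\eta(u^\nu)_t+q(u^\nu)_x+\eta'(u^\nu)v^\nu_x\le\nu\,\eta(u^\nu)_{xx}
\]
and obtain \eqref{ent2}. Convergence of the whole family follows from Theorem
\ref{T2}, whose proof uses only the existence of such limits. \qed

\section{Proof of Theorem \ref{T2}}

We use the following classical facts \cite{K,Be} about bounded entropy solutions
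$u,\tilde u$ of the balance law $u_t+f(u)_x=-S$ with given sources $S,\tilde S$.
If the sources are integrable, then
\begin{equation}\label{kr}
\|u(t)-\tilde u(t)\|\le d(t):=\|u_0-\tilde u_0\|+\int_0^t\|S-\tilde S\|\,d\tau .
\end{equation}
The same inequality holds for the viscous equation. If $S$ is smooth and
compactly supported, the viscous solutions converge to the entropy solution in
$C([0,T];L^1_{loc})$.

Let $u$ be any entropy solution in $BV$ of \eqref{eq}. We first show that $v_x$ is
a function. Let $Z\subset\R$ be a Borel null set. Since $u$ is $BV$ in $(t,x)$,
slicing \cite{AFP} gives $|u_t|((0,T)\times Z)=0$. As $G$ is locally Lipschitz,
\[
|g(u)_x|\le C|f(u)_x|\le C(|u_t|+|v_x|)\qquad\text{as measures}.
\]
Hence $|v_x(t)|(Z)\le C\int_0^t|v_x(\tau)|(Z)\,d\tau$, and so $|v_x(t)|(Z)=0$.
Together with \eqref{conv}, this shows that $S:=v_x$ is Lipschitz from $[0,T]$ to
$L^1(\R)$, with $S(0)=0$. In particular \eqref{ent2} holds.

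Now let $\tilde u$ be a solution constructed in Section 2, with
$u_0-\tilde u_0\in L^1$. Its source $\tilde S=\tilde v_x$ is bounded. For the
moment, constants may also depend on the norm of $u$ in $L^\infty(0,T;BV)$. We
modify $f$ outside an interval containing the values of $u$ and $\tilde u$, so
that it has compact support. For $s\in[0,1]$ let $u^s$ solve the \emph{local}
problem
\[
u^s_t+F^s_x=-S^s,\qquad F^s=f(u^s)-\nu u^s_x,\qquad
u^s(0)=su_0^\nu+(1-s)\tilde u_0^\nu,
\]
where $S^s$ is the mollification in $x$, at scale $\sqrt\nu$, of
$sS+(1-s)\tilde S$. This family has the regularity required in Lemma \ref{key}.
Uniformly in $s$ and $\nu$, the function $p=u^s_t$ satisfies
\[
N_p(T)=\|F^s_x(0)\|+\int_0^T\|S^s_t\|\,d\tau\le C .
\]
Consequently $\|F^s_x\|\le C$ and
$\|F^s\|_{L^\infty}\le\sup|f|+\|F^s_x\|\le C$. Integrating the estimate of Lemma
\ref{key} over $s$ gives
\begin{equation}\label{E10}
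\|E^1(t)-E^0(t)\|\le C\,d(t),\qquad
E^s=-\big(k*G(F^s)\big)_x-k*\big(G'(F^s)S^s\big).
\end{equation}

Let $\nu\to0$. Approximating $S$ in $L^1$ by smooth compactly supported functions
and using the facts recalled above, we see that $u^1\to u$ in
$C([0,T];L^1_{loc})$. Thus $F^1(t)\to f(u(t))$ in distributions for every $t$.
Since $F^1(t)$ is bounded in $BV(\R)$, the convergence also holds boundedly and in
$L^1_{loc}$. Therefore, for every $t$,
\[
E^1\to-S-k*\big(G'(f(u))S\big)\qquad\text{in }\mathcal D'(\R),
\]
and likewise for $E^0$. By lower semicontinuity of the norm, \eqref{E10} implies
\[
\|S(t)-\tilde S(t)\|\le C\,d(t)
+\kappa\int_0^t\|G'(f(u))S-G'(f(\tilde u))\tilde S\|\,d\tau .
\]
The integrand is at most
$C\|S-\tilde S\|+C\|\tilde S\|_{L^\infty}\|u-\tilde u\|$. With \eqref{kr}, we get
$d'\le Cd$, and hence
\[
\|u(t)-\tilde u(t)\|\le e^{Ct}\|u_0-\tilde u_0\|.
\]

Taking $\tilde u_0=u_0$ shows that every entropy solution in $BV$ is the one
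constructed in Section 2. So $u$ obeys \eqref{e1}--\eqref{e2}, and the constant
has the stated dependence. \qed

\section{Proof of Theorem \ref{T3}}

The idea for part (i) is that a shock at rest, across which $g$ jumps, leaves a
jump in $v$. We steer one shock so that it leaves infinitely many jumps, of sizes
comparable to $n^{-2}$. We then force the solution to be nearly sonic at those
points, so that its own jumps are at least a multiple of $n^{-1}$. The loss of
variation bounds at sonic states is well known for a prescribed discontinuous
flux \cite{Te,ADGG}. Here the equation has to produce that flux by itself.

We need the following classical decay property.

\begin{lem}\label{decay}
Let $\bar u$ be the entropy solution of $\bar u_t+f(\bar u)_x=0$ with bounded data
equal to a constant $\de$ outside a bounded interval. If $f''(\de)\ne0$, then
$\|\bar u(t)-\de\|_{L^\infty}\to0$ as $t\to\infty$.
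\end{lem}

\begin{proof}
Suppose that the nonincreasing function $\sup\bar u(t)$ tends to $M>\de$. As $f$
is not affine on $[\de,M]$, there is $\xi$ such that $M$ neither maximizes nor
minimizes $f(c)-\xi c$ on this interval. Hence, for some $\delta>0$ and all
$|\xi'-\xi|\le\delta$, all maximizers and minimizers of $f(c)-\xi'c$ on
$[\de,M+\delta]$ lie below $M-\delta$.

Let $U_1(x/t)$ and $U_2(x/t)$ solve the Riemann problems with data
$(\de,M+\delta)$ and $(M+\delta,\de)$. They are monotone, and their values at
$\xi'$ are such minimizers and maximizers, respectively. Choose $t_0$ and $K$ so
that $\bar u(t_0)\le M+\delta$, with $\bar u(t_0,x)=\de$ for $|x|>K$. By
comparison,
\[
\bar u(t_0+t,x)\le\min\Big\{U_1\Big(\frac{x+K}t\Big),U_2\Big(\frac{x-K}t\Big)\Big\}
\le M-\delta\qquad\text{for }t>K/\delta,
\]
where we use $U_1$ if $x\le\xi t$ and $U_2$ otherwise. This contradicts the
definition of $M$. The infimum is treated in the same way.
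\end{proof}

\subsection{Normalization}
Suppose that \eqref{level} fails. The level sets of $f$ are discrete, so we may
take $a<b$ consecutive in their level set. Using the symmetry
$(x,f,g)\mapsto(-x,-f,-g)$ if necessary, we have $f<f(a)$ on $(a,b)$. Lowering
the level slightly, we also get $f'(a)<0<f'(b)$. Between $a$ and $b$ there is a
nondegenerate minimum of $f$. We may translate $u$, add constants to $f$ and $g$,
and rescale $g$ and $k$. Thus we may assume that
\[
a<0<b,\qquad f(0)=f'(0)=0,\qquad g(a)=1,\qquad g(b)=0,
\]
and that $f''>0$ on some interval $[-\rho,\rho]\subset(a,b)$. Put
$H=\min f(\pm\rho)$, and let $f_+^{-1}:[0,H]\to[0,\rho]$ and
$f_-^{-1}:[0,H]\to[-\rho,0]$ be the two inverse branches of $f$. Set
$\Lambda=\max_{[a,b+1]}|f'|$ and $R=4(8\Lambda+1)$.

Fix $k_0\in C_c^\infty(0,9)$ such that
\[
k_0=1\ \text{on }[1,4],\qquad k_0=-1\ \text{on }[5,8],\qquad
\int_0^tk_0\,d\tau\ge5\ \text{ for }t\in[7,8],
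\]
and put $C_0=\|k_0\|_{W^{1,1}}\max_{[a,b+1]}|g|$. Choose $\gamma>0$, and then
$\de\in(0,\rho/3)$, so that
\begin{equation}\label{par}
(4+10C_0)\gamma<H,\qquad f(3\de)<\gamma .
\end{equation}
A further parameter $\ell\in(0,1)$ will be taken small. In the rest of this
section, $C$ and $c_1,c_2,c_3$ are positive constants independent of $\ell$.

\subsection{The Data and the Kernel}
Let $\sigma:[0,1]\to[0,1]$ equal $4^{-n}$ on $[\frac1{2n+2},\frac1{2n+1}]$ for
$n\ge0$, with $\sigma(0)=0$. In the gaps, interpolate by rescaled copies of a
fixed smooth step that has positive derivative in the interior. Then $\sigma$ is
smooth, nondecreasing, and flat at $0$. Its $n$-th plateau has length
\[
h_n=\frac1{(2n+1)(2n+2)} .
\]
Let $\Psi:[0,1]\to[0,1]$ be smooth, with $\Psi(y)=2y$ on $[0,\frac14]$,
$\Psi(y)\ge2y$ and $\Psi'>0$ on $[0,\frac12)$, and $\Psi=1$ on $[\frac12,1]$.
Define the smooth path
\[
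X(t)=\begin{cases}
-\ell\,\Psi(\sigma(|t-1|)),&t\in[0,2],\\
-\ell\,\sigma(|t-5|),&t\in[4,6],\\
-\ell,&\text{otherwise}.
\end{cases}
\]
Its critical values are $0$ and $-\ell2^{-j}$, $j\ge0$.

For small $\ell$, the Rankine--Hugoniot relation $f(B)-f(a)=X'(t)(B-a)$ has a
smooth solution $B(t)$ with $|B-b|\le C|X'|$ and $|B'|\le C\ell$. The chord from
$a$ to $B(t)$ lies above the graph of $f$. The lines
\[
x=X(\tau)+f'(B(\tau))(t-\tau),\qquad\tau\in\R,
\]
foliate the strip $0\le t\le8$, since $\partial x/\partial\tau=-f'(b)+O(\ell)$.
Setting $U=B(\tau)$ on these lines defines a smooth solution of $U_t+f(U)_x=0$,
with $|U_x|\le C\ell$ and with $U=b$ for $|x|\ge R/4$. We take
\[
u_0=U(0,\cdot)\ \text{on }(-R,-\ell),\qquad u_0=a\ \text{on }(-\ell,R),\qquad
u_0=\de\ \text{for }|x|>R .
\]
Let $\bar u$ be the entropy solution of $\bar u_t+f(\bar u)_x=0$ with these data.
For $t\le8$ it contains two Riemann fans, centered at $\pm R$ and confined to
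$|x|>R/2$. Between the fans, $\bar u=U$ for $x<X(t)$ and $\bar u=a$ for $x>X(t)$.

By Lemma \ref{decay} there is $D\ge8$ with $0\le\bar u(D)\le2\de$. We take
\[
k(t)=\gamma k_0(t-D).
\]
Assume that $u$ is an entropy solution in $BV$ on $[0,D+8]$. Since $v=0$ up to
time $D$, we have $u=\bar u$ up to that time. From now on we write $u(t)$ and
$v(t)$ for the values at time $D+t$. Then $0\le u(0)\le2\de$, and $v$ is the
known function
\begin{equation}\label{vex}
v(t,x)=\gamma\int_0^tk_0(t-\tau)\,g(\bar u(\tau,x))\,d\tau,\qquad0\le t\le8 .
\end{equation}

\subsection{The Memory Term}
From \eqref{vex} we have $|v|,|v_t|\le C_0\gamma$, and
\begin{equation}\label{vout}
v=v_*(t):=\gamma\int_0^tk_0\,d\tau\ \text{ on }(0,R/2),\qquad
|v_x|\le C\ell\ \text{ on }(-R/2,-\ell).
\end{equation}
Moreover, $v$ is locally Lipschitz for $x$ outside the compact countable set
\[
Z=\{0,\pm R\}\cup\{-\ell2^{-j}:j\ge0\}.
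\]
Indeed, the shock crosses every other vertical line transversally, and in the
fans one substitutes $\tau=|x\mp R|\tau'$ in \eqref{vex}.

Now let $t\in[7,8]$. Then $k_0(t-\tau)$ equals $-1$ for $\tau\in[0,2]$ and $+1$
for $\tau\in[4,6]$. Whenever $X(\tau)=-\ell$, the shock joins $b$ to $a$. Hence
\begin{equation}\label{step}
v(t,-\ell+)-v(t,-\ell-)\ge\gamma\Big(\int_0^tk_0\,d\tau-4\Big)\ge\gamma .
\end{equation}
For $-\ell<x<0$, the difference $\phi(x):=v_*(t)-v(t,x)$ is independent of $t$:
\[
\phi(x)=2\gamma\,m\Big(\frac{|x|}\ell\Big)
-\gamma\int_{\{X(\tau)>x\}}k_0(t-\tau)\,g(U(\tau,x))\,d\tau,
\]
where $m(y)$ is the measure of $\{\tau\in[0,1]:\sigma(\tau)<y\le\Psi(\sigma(\tau))\}$.

We have $|g(U(\tau,x))|\le C(|X'(\tau)|+|X(\tau)-x|)$ and
$\int_{\{X>x\}}|X'|\,d\tau=4|x|$. So the last integral is $O(|x|)$. It is also
continuous in $x$, because $X'=0$ a.e.\ on each level set of $X$. The set
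defining $m(y)$ contains $\{y/2\le\sigma<y\}$, and it equals that set if
$y\le\frac14$. Therefore $m(y)\ge y/(2\|\sigma'\|_{L^\infty})$ and $m(0+)=0$.
Also, at $y=4^{-n}$ with $n\ge2$, the function $m$ jumps by $h_n$ and both of its
one-sided limits are at most $2h_n$. For small $\ell$ it follows that
$\gamma m\le\phi\le3\gamma m$. With $x_n=-\ell4^{-n}$, $n\ge2$, we obtain
\begin{gather}
c_1|x|/\ell\le\phi(x)\le3\gamma,\qquad\phi(0-)=0,\label{phi1}\\
|\phi(x_n+)-\phi(x_n-)|=2\gamma h_n,\qquad\phi(x_n\pm)\le6\gamma h_n.\label{phi2}
\end{gather}

\subsection{Blow-up of the Total Variation}
Let the indices $l,r$ denote left and right traces on a vertical line. For a.e.\
$t$, the total flux $w=f(u)+v$ has equal traces, so
$|v_r-v_l|=|f(u_r)-f(u_l)|$. Restricted to the line, \eqref{ent} therefore reads
\begin{equation}\label{jump}
\begin{aligned}
f(c)&\ge\min\{f(u_l),f(u_r)\}&&\text{if }u_l<c<u_r,\\
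f(c)&\le\max\{f(u_l),f(u_r)\}&&\text{if }u_r<c<u_l .
\end{aligned}
\end{equation}
We compare $u$ with functions whose total flux is independent of $x$, in the
spirit of the adapted entropies of \cite{AP}.

\begin{lem}\label{comp}
Let $A(t)$ be Lipschitz. Suppose that, in an open rectangle, $A-v$ is
nondecreasing in $t$ and takes its values in a compact subset of $(0,H)$. Put
$u^\pm=f_\pm^{-1}(A-v)$ and
\[
e^\pm=\max\{\pm(u-u^\pm),0\},\qquad
j^\pm=\pm\big(f(u)-f(u^\pm)\big)\mathbf 1_{\{e^\pm>0\}} .
\]
Then $e^\pm_t+j^\pm_x\le0$ in the rectangle.
\end{lem}

\begin{proof}
The reflection $(x,u)\mapsto(-x,-u)$ exchanges the two signs, so we treat $e^+$.
Both $e^+$ and $j^+$ are locally $BV$. For $x\notin Z$, the function $u^+$ is
locally Lipschitz and $u^+_t+f(u^+)_x+v_x=u^+_t\ge0$. There the claim is
Kruzhkov's comparison inequality.

It remains to check that $j^+_r\le j^+_l$ on each line $x\in Z$. Since
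$j^+=(w-A)\mathbf 1_{\{u>u^+\}}$, this can fail in only two ways.

First, suppose that $w>A$, $u_l\le u^+_l$, and $u_r>u^+_r$. Then
$f(u_l)>f(u^+_l)$ forces $u_l<0$. Thus $u_l<0<u_r$ and $f(u_l),f(u_r)>0$, contrary
to \eqref{jump} with $c=0$.

Second, suppose that $w<A$, $u_l>u^+_l$, and $u_r\le u^+_r$. Then
$f(u_l)<f(u^+_l)$ forces $u_l>\rho$. Thus $u_r<\rho<u_l$ and $f(u_l),f(u_r)<H$,
contrary to \eqref{jump} with $c=\rho$.
\end{proof}

\emph{Step 1: $|u|\le\rho$.} Take $A=\gamma(1+C_0+C_0t)$. By \eqref{par}, Lemma
\ref{comp} applies on $(0,8)\times\R$, and $e^\pm(0)=0$. As $u$ is bounded,
$|j^\pm|$ is at most a multiple of $e^\pm$. Integration over cones gives
$e^\pm=0$, so $|u|\le\rho$. In particular, \eqref{jump} now excludes
$u_l<0<u_r$ on any vertical line.

\emph{Step 2: no inflow into $(-\ell,0)$.} By \eqref{vout}, the function
$\max\{-u,0\}$ satisfies an entropy inequality without source on $(0,R/2)$. It
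vanishes initially, and its flux is nonpositive. Integration over
$\{0<x<R/2-\Lambda t\}$ gives $u(t,0+)\ge0$. Similarly,
$\max\{u-2\de-C\ell t,0\}$ satisfies such an inequality on $(-R/2,-\ell)$, with
nonnegative flux. This gives $u(t,-\ell-)\le3\de$ for small $\ell$.

Consider a.e.\ $t\in(7,8)$. At $x=-\ell$, \eqref{step} gives
$f(u_l)\ge\gamma>f(3\de)$. Hence $u_l<0$, and so $u_r\le0$. At $x=0$,
\eqref{phi1} gives $f(u_l)=f(u_r)$. Since $u_r\ge0$, a negative $u_l$ would mean
$u_l<0<u_r$. Thus
\begin{equation}\label{noin}
u(t,-\ell+)\le0\le u(t,0-).
\end{equation}

\emph{Step 3: the solution becomes nearly sonic.} On $(7,8)\times(-\ell,0)$, apply
Lemma \ref{comp} with $A=v_*+\delta$, $0<\delta<\gamma$, so that
$A-v=\phi+\delta$. The convexity of $f$ on $[-\rho,\rho]$ and \eqref{phi1} give
\[
\pm j^\pm\ge|f'(u^\pm)|\,e^\pm\ge\lambda(x)e^\pm,\qquad
\lambda(x):=c_2\sqrt{|x|/\ell}.
\]
Put $\vartheta^+(x)=\int_{-\ell}^xdy/\lambda$ and
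$\vartheta^-(x)=\int_x^0dy/\lambda$. Both are at most $2\ell/c_2\le\frac12$ for
small $\ell$. For $N>0$, the weights $\zeta^\pm=\exp(N(t-7-\vartheta^\pm))$
satisfy
\[
\zeta^\pm_te^\pm+\zeta^\pm_xj^\pm=N\zeta^\pm(e^\pm\mp j^\pm/\lambda)\le0 .
\]
By \eqref{noin} and the signs of $j^\pm$, we also have
$j^\pm(t,-\ell+)\le0\le j^\pm(t,0-)$. Hence $\int_{-\ell}^0\zeta^\pm e^\pm dx$ is
nonincreasing on $[7,8]$, and
\[
\exp\big(N(t-\tfrac{15}2)\big)\int_{-\ell}^0e^\pm(t)\,dx
\le\int_{-\ell}^0e^\pm(7)\,dx .
\]
Letting $N\to\infty$ and then $\delta\to0$, we find that $f(u)\le\phi$ on
$(\frac{15}2,8)\times(-\ell,0)$.

\emph{Step 4: conclusion.} Take a.e.\ $t\in(\frac{15}2,8)$. By Step 3 and
\eqref{phi2}, the traces at $x_n$ satisfy $|u_l|+|u_r|\le C\sqrt{h_n}$. Therefore
\[
2\gamma h_n=|f(u_r)-f(u_l)|\le C\sqrt{h_n}\,|u_r-u_l| .
\]
It follows that $TV\{u(t)\}\ge c_3\sum_{n\ge2}\sqrt{h_n}=\infty$. This
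contradiction proves (i).

\subsection{Proof of (ii)}
Necessity is part (i). Conversely, \eqref{level} defines a function $G$ with
$g=G\circ f$ on $f(\R)$, which is $\R$ or a closed half-line.

If $c$ is an interior point of $f(\R)$, then $f-c$ changes sign at some point.
That point is not critical, because all critical points are strict extrema. So
$G$ is smooth near $c$.

If $c$ is the endpoint, then near a point where it is attained we have
$f=c\pm y^2$ in a smooth coordinate $y$, and $g$ is even in $y$. By Whitney's
theorem \cite{W}, a smooth even function is a smooth function of $y^2$. Hence $G$
extends smoothly across $c$, and we cut the extension off. Now \eqref{G} holds
with a multiple of $\omega$, and Theorem \ref{T1} applies. \qed

\section{Proof of Theorem \ref{T4}}

Change $G$ away from $f(I)$ so that $1\le G'\le1+\beta$ on $\R$. We shall see that
the resulting solution satisfies $f(u)\in f(I)$, so it is also the solution of the
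original problem. Extend $r$ by zero to $t<0$. By \eqref{diss},
\[
r'=r(0)\delta_0-\beta r(0)r-\mu\qquad\text{for some measure }\mu\ge0 .
\]

Given $\theta(t,x)\in[1,1+\beta]$ and a bounded function $W$, let $Y=\mathcal YW$
solve the Volterra equation
\[
Y=-k*\big(\theta(W+Y)\big).
\]
By \eqref{res}, this is equivalent to $Y=r*(\theta W+(\theta-1)Y)$. The Neumann
series then shows that the linear operator $\mathcal Y$ preserves positivity.
Differentiating in time gives
\begin{equation}\label{YP}
(\mathcal YW)_t=r(0)\theta W-\mathcal PW,
\end{equation}
where
\[
\mathcal PW:=r(0)(1+\beta-\theta)Y+\mu*\big(\theta W+(\theta-1)Y\big).
\]
The operator $\mathcal P$ also preserves positivity, and $\mathcal PW(t,x)$
depends only on the values $W(\tau,x)$ with $\tau\le t$.

Let $(u,w,v)$ solve \eqref{sys}, and put $c=\sup F(0)$. Choose
\[
W=w-c-k*G(c),\qquad\theta=\int_0^1G'\big(c+s(F-c)\big)\,ds .
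\]
Then $\mathcal YW=k*G(c)-v$ and $F-c=W+\mathcal YW$. By \eqref{sys} and
\eqref{YP},
\[
W_t+f'(u)W_x-\nu W_{xx}+r(0)\theta W=\mathcal PW
\le C\sup_{[0,t]\times\R}\max\{W,0\}.
\]
Since $W(0)\le0$, the maximum principle and Gronwall's inequality give $W\le0$.
Hence $F\le\sup F(0)$. In the same way, $F\ge\inf F(0)$.

Next choose $W=w_x=-u_t$ and $\theta=G'(F)$. Then $\mathcal YW=-v_x$ and
$\mathcal LW=-r(0)\theta W+\mathcal PW$. Using \eqref{YP} for $|W|$, we obtain
\[
\frac d{dt}\|W\|\le\int\big(\mathcal P|W|-r(0)\theta|W|\big)dx
=-\frac d{dt}\int\mathcal Y|W|\,dx .
\]
Since $|v_x|\le\mathcal Y|W|$, it follows that
\[
\|F_x(t)\|\le\|u_t(t)\|+\|v_x(t)\|\le\|F_x(0)\|\qquad\text{for all }t\ge0 .
\]
Letting $\nu\to0$ and using \eqref{init} gives the bounds on $f(u)$ and on
$u(t)-u(t')$. The last assertion follows by inverting $f$. \qed

\smallskip
We end with two remarks on the hypotheses of Theorem \ref{T1}. In both, $k$ is
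any kernel in $C^1([0,\infty))$ with $k(0)\ne0$.

\begin{remark}\label{R1}
The integral condition in \eqref{G} is optimal. Let $f(u)=u$ and $G(0)=0$, and
suppose that $k(0)G>0$ on $(0,\infty)$ and $\int_1^\infty dy/|G|<\infty$. Take
$u_0=\mathbf 1_{\{x<0\}}$, and let $u$ be a bounded weak solution on $[0,T]$. Then
$w=u+v$ solves $w_t+w_x=v_t$, and Gronwall's inequality gives $u=v=0$ for $x>t$.
On the line $x=t-h$ we therefore have $v=O(h)$ and $v_t=k(0)G(w)+O(h)$. So, for
a.e.\ $h>0$, the function $y(t)=w(t,t-h)$ satisfies
\[
y'=k(0)G(y)+O(h),\qquad y(0)=1 .
\]
Letting $h\to0$ shows that $T\le\int_1^\infty dy/(k(0)G(y))$. Thus no global
bounded solution exists.
\end{remark}

\begin{remark}\label{R2}
Suppose that $f'(c)=0\ne g'(c)$ for some $c$. Then on no interval $[0,T]$ can
solutions with the data $c+\de\mathbf 1_{\{x>0\}}$ satisfy
$TV\{u(t)\}\le C\,TV\{u_0\}$ uniformly as $\de\to0$. Otherwise a subsequence of
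$(u-c)/\de$ would converge to a solution of $z_t+g'(c)\,k*z_x=0$ with
$TV\{z(t)\}\le C$. The Fourier transform $\psi(t,\xi)$ of $z_x$ would be bounded
and would satisfy $\psi_t+i\xi g'(c)\,k*\psi=0$ and $\psi(0,\xi)=1$. Rescaling
this equation gives
\[
\psi(\tau/\sqrt\xi,\xi)\to\cosh\Big(\tau\sqrt{-ig'(c)k(0)}\Big)
\qquad\text{as }\xi\to+\infty,
\]
and the limit is unbounded in $\tau$.
\end{remark}

\end{document}
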